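# A short proof of uniqueness and reconstruction for conormal potentials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Our aim is to give a short, elementary proof of the theorem of Greenleaf, Lassas and Uhlmann [10] that, in dimensions $n\ge3$, a potential conormal to a submanifold is determined by the Cauchy data of the Schrödinger equation. Such a potential may blow up along a hypersurface and need not lie in $L^{n/2}$. The proof rests on an inequality in one variable and on Parseval's identity. It also yields a reconstruction formula.

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and $H\subset\subset\Omega$ a smooth submanifold of codimension $k\ge 1$. We consider potentials $q\in I^{\nu-k}(H)$, $0<\nu<1$, with compact support in $\Omega$, using the order convention of [10]. After a partition of unity, such a $q$ is a function in $C_0^\infty(\Omega)$ plus finitely many terms

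$$\int_{\mathbb R^k}e^{iF(x)\cdot\theta}a(x,\theta)\,d\theta,\qquad |\partial_x^\beta\partial_\theta^\alpha a|\le C_{\alpha\beta}(1+|\theta|)^{\nu-k-|\alpha|}.\tag{1.1}$$

In each term, $a(\cdot,\theta)$ is supported in a fixed compact subset of an open set $U\subset\subset\Omega$, and $H\cap U=\{x\in U:F(x)=0\}$. Moreover $F=(y_1,\dots,y_k)$, where $y_1,\dots,y_n$ are smooth coordinates near $\overline U$ in which $U$ is a box. The classes $I^{\nu-k}(H)$ increase with $\nu$, so requiring $\nu>0$ excludes no potentials.

The solutions are taken from the space used in [10]. Fix $\psi\in C^\infty(\mathbb R^n)$, equal to $1$ near $\partial\Omega$, and exponents $p,r$. Our standing assumptions are

$$\frac{2k}{k-\nu}<p<\infty,\qquad 2\le r<\infty,\qquad \psi=0\ \text{ near } H\cap\operatorname{supp}q.\tag{1.2}$$

With $p'$ the exponent dual to $p$, put

$$X^{p,r}=\{u\in L^p(\Omega):\ \Delta u\in L^{p'}(\Omega),\ \psi u\in W^{2,r}(\Omega)\}.$$

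**Definition.** The set of Cauchy data of $q$ is

$$\mathcal{CD}_q=\{(u|_{\partial\Omega},\partial_{\mathbf n}u|_{\partial\Omega}):\ u\in X^{p,r},\ (\Delta+q)u=0\text{ in }\Omega\},$$

where $\mathbf n$ is the outer unit normal and the traces are those of $\psi u$.

**Theorem 1.** *Let $n\ge3$. For $j=1,2$, let $H_j\subset\subset\Omega$ be a submanifold of codimension $k_j$, and let $q_j\in I^{\nu_j-k_j}(H_j)$, $0<\nu_j<1$, have compact support in $\Omega$. Suppose that $p,r,\psi$ satisfy (1.2) for both potentials. If $\mathcal{CD}_{q_1}=\mathcal{CD}_{q_2}$, then $q_1=q_2$.*

This contains Theorem 1 of [10], where it is also assumed that $q_j$ is real, $\nu_j>\max(\frac23,1-\frac{k_j}4)$ and $r<\frac{k_j}{2(1-\nu_j)}$. The corresponding reconstruction result is Theorem 2 in §3.

Uniqueness for smooth potentials is due to Sylvester and Uhlmann [15], whose exponentially growing solutions we also use. In [10] these solutions are built in spaces of conormal distributions with symbols in Zygmund classes. That requires a stationary phase analysis of pseudodifferential operators on these spaces and a calculus for products, and the reconstruction uses the Calderón projector.

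Later methods reach rougher coefficients with other tools. Haberman and Tataru [11] average over the complex frequency, and Caro and Rogers [5] add a Carleman estimate. Caro and García [4] combine the two to treat scattering by $\delta$-shell potentials. Chen, Jiang, Liu and Tao [7] use averaged trace norms for $W^{1,n}$ conductivities. Closest to our approach is Bombach's theorem [2] for Kato class potentials in dimension three, which relies on a pointwise bound for the three-dimensional Faddeev kernel and on Stein interpolation. None of these tools is needed below.

Several of our ingredients are borrowed.

- The shifted Fourier lattice is Hähner's [12].
- Working in $L^2(|q|\,dx)$ amounts to the factorization of the potential used by Lavine and Nachman (see [8]) and in [2]. See also Chanillo [6] for weighted $L^2$ estimates in this problem.
- The idea of letting the inverse of the conjugated Laplacian absorb up to half a derivative on each side goes back to Brown [3]. The quadratic form on the right of (2.3) is a periodic version of the norm in [11].
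- Local boundedness of solutions for Kato class potentials is classical [1]. We include a direct proof.
- Equation (3.1) is a Fourier series variant of the boundary integral equation of Nachman [13] and Novikov [14].

What we add is the observation that the single inequality (2.1) lets these ideas be carried out in a few lines each. It gives the existence of the solutions, their decay, and their membership in $X^{p,r}$.

Apart from basic real analysis, we quote two standard facts. The first is Green's formula for $W^{2,2}$ functions on a Lipschitz domain. The second is interior regularity: a distribution $u$ on an open set is smooth if $\Delta u=0$, and belongs to $W^{2,r}_{\rm loc}$ if $\Delta u\in L^r_{\rm loc}$ with $1<r<\infty$ (Weyl's lemma and [9, Theorem 9.9]).

We begin with the identity on which both theorems depend. After a dilation, assume that $\overline\Omega\subset\{|x|<\pi\}$. Fix $\xi\in\mathbb R^n$. Since $n\ge3$, we can rotate the coordinates so that $\xi$ is orthogonal to the first two basis vectors $\omega_1,\omega_2$. For $\tau\ge1+|\xi|$ set

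$$\rho=\tau\omega_1+i\eta,\qquad \eta=-\tfrac12\xi+\big(\tau^2-\tfrac14|\xi|^2\big)^{1/2}\omega_2 .$$

Then $|\eta|=\tau$ and $\rho\cdot\rho=0$. For $m\in\mathbb R^n$ define

$$P(m)=-(\rho+im)\cdot(\rho+im)=|m|^2+2\eta\cdot m-2i\tau m_1,\qquad\text{so that }P(\xi)=0.\tag{1.3}$$

The function $h_m(x)=e^{-(\rho+im)\cdot x}$ satisfies $-\Delta h_m=P(m)h_m$.

Let $u=e^{\rho\cdot x}f\in X^{p,r}$ solve $(\Delta+q)u=0$ in $\Omega$. Green's formula applies to the pair $u,h_m$, because $u$ is the sum of $\psi u\in W^{2,2}(\Omega)$ and of $(1-\psi)u$, which has compact support in $\Omega$ and an integrable Laplacian. It gives

$$b(m):=\int_{\partial\Omega}(h_m\,\partial_{\mathbf n}u-u\,\partial_{\mathbf n}h_m)\,d\sigma=P(m)\,\widehat{1_\Omega f}(m)-\widehat{qf}(m),\tag{1.4}$$

where $\widehat g(m)=\int g(x)e^{-im\cdot x}dx$. The function $b$ depends only on $\rho$ and the Cauchy data of $u$.

At $m=\xi$ we get $b(\xi)=-\widehat{qf}(\xi)$, which is close to $-\widehat q(\xi)$ if $f$ is close to $1$. In §2 we construct a solution with this property, show that the values of $b$ on a lattice identify it, and deduce Theorem 1. In §3 we read off the reconstruction formula.

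## 2. Uniqueness from a weighted $L^2$ estimate

We write $\|f\|_{|q|}^2=\int|q||f|^2dx$ and denote the corresponding Hilbert space by $L^2(|q|)$. Constants $C$ may depend on $q$, but not on $\tau$. The conormal structure is used only in the first proposition.

**Proposition 2.1.** *The potential $q$ belongs to $L^s$ for $1\le s<k/\nu$ and is locally bounded off $H\cap\operatorname{supp}q$. For all $\tau\ge1$ and $w\in C^\infty(\mathbb R^n)$,*

$$\|w\|_{|q|}^2\le C\tau^{\nu-1}\int_\Omega\big(\tau|w|^2+\tau^{-1}|\nabla w|^2\big)\,dx.\tag{2.1}$$

**Proof.** It suffices to treat one term (1.1). Split it by a smooth dyadic partition of unity in $\theta$. The $j$-th piece, $j\ge0$, is bounded by $C2^{j\nu}$. After one integration by parts in $\theta$, it is also bounded by $C2^{j(\nu-1)}|F|^{-1}$. Since $0<\nu<1$,

$$\sum_{j\ge0}2^{j\nu}\min\big(1,2^{-j}|F|^{-1}\big)\le C|F|^{-\nu},$$

and $|F|^{-\nu}\in L^s(U)$ for $1\le s<k/\nu$. By dominated convergence the term is a function, bounded by $C|F|^{-\nu}\le C|y_1|^{-\nu}$. This proves the first two assertions.

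Now let $w$ be a smooth function on a fixed bounded interval $I$, and put $E=\int_I(\tau|w|^2+\tau^{-1}|w'|^2)\,dt$. Then

$$\sup_I|w|^2\le|I|^{-1}\int_I|w|^2+2\int_I|w||w'|\le CE.$$

Separating $|t|\ge1/\tau$ from $|t|<1/\tau$, we obtain

$$\int_I|t|^{-\nu}|w|^2dt\le\tau^\nu\int_I|w|^2dt+C\tau^{\nu-1}\sup_I|w|^2\le C\tau^{\nu-1}E.$$

Apply this with $t=y_1$ in the box $U$, integrate in $y_2,\dots,y_n$, and return to the variable $x$. The result is (2.1). ∎

The condition on $p$ in (1.2) says exactly that $(p/2)'<k/\nu$. Hence $q\in L^{(p/2)'}$, and Hölder's inequality gives

$$q\in L^{p'}(\Omega),\qquad L^p(\Omega)\subset L^2(|q|).\tag{2.2}$$

Let $Q=(-\pi,\pi)^n\supset\overline\Omega$ and $\Gamma=\mathbb Z^n+\frac12\omega_1$. The functions $e_m=(2\pi)^{-n/2}e^{im\cdot x}$, $m\in\Gamma$, form an orthonormal basis of $L^2(Q)$. If $f\in L^2(|q|)$, then $qf\in L^1$, and we set

$$Kf=\sum_{m\in\Gamma}\frac{d_m}{P(m)}\,e_m,\qquad d_m=\int qf\,\overline{e_m}\,dx.$$

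**Proposition 2.2.** *This series converges in $L^2(Q)$ and in $L^2(|q|)$. Moreover,*

$$\|Kf\|_{|q|}\le C\tau^{\nu-1}\|f\|_{|q|},\qquad -\Delta(e^{\rho\cdot x}Kf)=e^{\rho\cdot x}qf\quad\text{in }\mathcal D'(Q).$$

**Proof.** On $\Gamma$ we have $|m_1|\ge\frac12$, so the imaginary part of (1.3) gives $|P(m)|\ge\tau$. The real part gives

$$|m|^2\le|P(m)|+2\tau|m|\le|P(m)|+\tfrac12|m|^2+2\tau^2.$$

Therefore $\tau+\tau^{-1}|m|^2\le7|P(m)|$. By (2.1) and Parseval's identity, every finite sum satisfies

$$\Big\|\sum c_me_m\Big\|_{|q|}^2\le\varepsilon\sum|P(m)|\,|c_m|^2,\qquad\varepsilon=C\tau^{\nu-1}.\tag{2.3}$$

For a finite set $S\subset\Gamma$, let $A=\sum_S|d_m|^2/|P(m)|$ and $w=\sum_S d_me_m/|P(m)|$. Then (2.3) gives

$$A=\int qf\,\overline w\,dx\le\|f\|_{|q|}\,(\varepsilon A)^{1/2},$$

so $A\le\varepsilon\|f\|_{|q|}^2$. Thus the coefficients $c_m=d_m/P(m)$ of $Kf$ satisfy $\sum_\Gamma|P(m)||c_m|^2\le\varepsilon\|f\|_{|q|}^2$. The series therefore converges in $L^2(Q)$. By (2.3) it also converges in $L^2(|q|)$, with $\|Kf\|_{|q|}\le\varepsilon\|f\|_{|q|}$.

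Finally, $-\Delta(e^{\rho\cdot x}e_m)=P(m)e^{\rho\cdot x}e_m$. Also $\sum d_me_m=qf$ in $\mathcal D'(Q)$, since the Fourier series of a test function converges uniformly. Termwise differentiation finishes the proof. ∎

**Proposition 2.3.** *For all large $\tau$, there is exactly one function $f$ on $\Omega$, up to null sets, with $\|f\|_{|q|}<\infty$ and*

$$f=1+Kf\quad\text{in }\Omega.\tag{2.4}$$

*It satisfies $\|f-1\|_{|q|}\le C\tau^{\nu-1}$. The function $u=e^{\rho\cdot x}f$ belongs to $X^{p,r}$ and solves $(\Delta+q)u=0$.*

**Proof.** For large $\tau$, the norm of $K$ on $L^2(|q|)$ is at most $\frac12$. Hence $f=1+Kf$ has a unique solution in that space, and $\|f-1\|_{|q|}\le C\tau^{\nu-1}$. Since $Kf$ depends only on $qf$, the same equation then defines $f$ on all of $Q$. By Proposition 2.2, $u\in L^2(Q)$, $qu\in L^1$ and $-\Delta u=qu$ in $Q$.

We claim that $u$ is bounded on $\Omega$. Apply (2.1), with $1/s$ in place of $\tau$, to a bump function adapted to a ball of radius $s\le1$. This gives $\int_{|x-y|<s}|q(y)|\,dy\le Cs^{n-\nu}$, uniformly in $x$. Let $N(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and for $v\ge0$ put

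$$Tv(x)=\int_{|x-y|<\delta}N(x-y)\,|q(y)|\,v(y)\,dy.$$

Summing over dyadic shells shows that $T1\le C\delta^{2-\nu}$. Fix $\delta$ so small that $T1\le\frac12$.

The function $u-N*(qu)$ is harmonic in $Q$, and so is bounded on $\Omega$. The part of $N*(qu)$ coming from $|x-y|\ge\delta$ is bounded as well, because $qu\in L^1$. Consequently $|u|\le M+T|u|$ a.e. in $\Omega$, for some finite $M$.

Let $v=\max(|u|-2M,0)$. From $|u|\le2M+v$ and $T1\le\frac12$ we get $|u|\le2M+Tv$, and hence $v\le Tv$. By the symmetry of the kernel,

$$\int|q|\,v\le\int|q|\,Tv=\int|q|\,v\,T1\le\frac12\int|q|\,v<\infty.$$

Thus $qv=0$ a.e., so $Tv=0$ and $v=0$. This proves the claim.

It follows that $u\in L^p(\Omega)$ and, by (2.2), that $\Delta u=-qu\in L^{p'}(\Omega)$. On $Q\setminus(H\cap\operatorname{supp}q)$ the function $\Delta u$ is locally bounded, so $u\in W^{2,r}_{\rm loc}$ there. This open set contains the compact set $\overline\Omega\cap\operatorname{supp}\psi$. Hence $\psi u\in W^{2,r}(\Omega)$. ∎

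Now let $u=e^{\rho\cdot x}f\in X^{p,r}$ be *any* solution of $(\Delta+q)u=0$. Then $f\in L^2(\Omega)$, and $f\in L^2(|q|)$ by (2.2). Divide (1.4) by $P(m)$ and sum the Fourier series to obtain

$$(2\pi)^{-n}\sum_{m\in\Gamma}\frac{b(m)}{P(m)}\,e^{im\cdot x}=1_\Omega f-Kf\qquad\text{in }L^2(Q).\tag{2.5}$$

The left side is determined by the Cauchy data of $u$, without reference to $q$.

**Proof of Theorem 1.** Fix $\xi$, let $\tau$ be large, and write $K_j$ for the operator associated with $q_j$. Let $u_1=e^{\rho\cdot x}f_1$ be the solution for $q_1$ given by Proposition 2.3. By hypothesis there is a solution $u_2=e^{\rho\cdot x}f_2\in X^{p,r}$ for $q_2$ with the same Cauchy data, and hence with the same function $b$. By (2.5),

$$f_2-K_2f_2=f_1-K_1f_1=1\quad\text{in }\Omega.$$

So $f_2$ is the function that Proposition 2.3 gives for $q_2$. For both $j=1$ and $j=2$, formula (1.4) at $m=\xi$ and the Cauchy–Schwarz inequality now give

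$$|\widehat{q_j}(\xi)+b(\xi)|=\big|\widehat{q_j(1-f_j)}(\xi)\big|\le\|q_j\|_{L^1}^{1/2}\,\|f_j-1\|_{|q_j|}\le C\tau^{\nu_j-1}.\tag{2.6}$$

Letting $\tau\to\infty$, we find that $\widehat{q_1}(\xi)=\widehat{q_2}(\xi)$. Since $\xi$ was arbitrary, $q_1=q_2$. ∎

## 3. Reconstruction from the Cauchy data

Identity (2.5) also tells us how to select the required element of $\mathcal{CD}_q$. The next statement contains Theorem 2 of [10]. We keep the coordinates chosen in §1, and associate with each element of $\mathcal{CD}_q$ the boundary integrals $b(m)$ of (1.4).

**Theorem 2.** *Let $n\ge3$, let $q\in I^{\nu-k}(H)$, $0<\nu<1$, have compact support in $\Omega$, and assume (1.2). For each $\xi\in\mathbb R^n$ and all sufficiently large $\tau$, exactly one element of $\mathcal{CD}_q$ satisfies the linear equation*

$$(2\pi)^{-n}\sum_{m\in\Gamma}\frac{b(m)}{P(m)}\,e^{im\cdot x}=1\qquad\text{for a.e. }x\in\Omega,\tag{3.1}$$

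*the series being summed in $L^2(Q)$. For this element,*

$$\widehat q(\xi)=-b(\xi)+O(\tau^{\nu-1})\qquad\text{as }\tau\to\infty.$$

*In particular, $q$ can be reconstructed from $\mathcal{CD}_q$.*

**Proof.** By (2.5), the Cauchy data of a solution $u=e^{\rho\cdot x}f\in X^{p,r}$ satisfy (3.1) if and only if $f$ satisfies (2.4). Proposition 2.3 provides exactly one such solution, and the error bound is the estimate (2.6). Letting $\tau\to\infty$ gives $\widehat q(\xi)$ for every $\xi$, and Fourier inversion gives $q$. ∎

## References

[1] M. Aizenman and B. Simon, *Brownian motion and Harnack inequality for Schrödinger operators*, Comm. Pure Appl. Math. **35** (1982), 209–273.

[2] C. Bombach, *Unique determination of a Kato class potential from boundary data*, arXiv:2502.15319.

[3] R. M. Brown, *Global uniqueness in the impedance-imaging problem for less regular conductivities*, SIAM J. Math. Anal. **27** (1996), 1049–1056.

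[4] P. Caro and A. García, *Scattering with critically-singular and $\delta$-shell potentials*, arXiv:1906.05825.

[5] P. Caro and K. M. Rogers, *Global uniqueness for the Calderón problem with Lipschitz conductivities*, Forum Math. Pi **4** (2016), e2.

[6] S. Chanillo, *A problem in electrical prospection and an $n$-dimensional Borg–Levinson theorem*, Proc. Amer. Math. Soc. **108** (1990), 761–767.

[7] L. Chen, Y. Jiang, H. Liu and L. Tao, *Determining $W^{1,n}$ conductivities for Calderón's problem in $\mathbb R^n$*, arXiv:2610.01529.

[8] D. Dos Santos Ferreira, C. E. Kenig and M. Salo, *Determining an unbounded potential from Cauchy data in admissible geometries*, Comm. Partial Differential Equations **38** (2013), 50–68.

[9] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[10] A. Greenleaf, M. Lassas and G. Uhlmann, *The Calderón problem for conormal potentials, I: Global uniqueness and reconstruction*, Comm. Pure Appl. Math. **56** (2003), 328–352; arXiv:math/0112130.

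[11] B. Haberman and D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. **162** (2013), 497–516.

[12] P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations **128** (1996), 300–308.

[13] A. Nachman, *Reconstructions from boundary measurements*, Ann. of Math. **128** (1988), 531–576.

[14] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. **22** (1988), 263–272.

[15] J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. **125** (1987), 153–169.
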